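# How much Selberg orthogonality does joint universality need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Nakamura and Pańkowski proved that $m$ functions in the Selberg class are jointly universal in their mean-square strip, provided their prime correlations have asymptotic expansions with error $O(x/\log^{2m+2}x)$. We show that the leading term alone suffices, and that universality holds to the right of any line beyond which $0\%$ of the zeros lie. We also find the exact threshold for the error term in Selberg's orthonormality relation: an error of size $B/\log x$ gives joint universality on sets of height less than $1/B$, and this constant is sharp. The proofs do not need the Ramanujan conjecture, and give unconditional results for Maass forms on $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$.

## 1. Introduction

Write $s=\sigma+it$. Let $\mathbb P_T$ and $\mathbb E_T$ denote probability and expectation for $\tau$ uniform in $[0,T]$. We call $L_1,\dots,L_m$ *jointly universal on* $X\subset\mathbb C$ if
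$$\liminf_{T\to\infty}\mathbb P_T\Big(\max_j\max_{s\in K_j}|L_j(s+i\tau)-g_j(s)|<\varepsilon\Big)>0$$
whenever $\varepsilon>0$, the $K_j\subset X$ are compact with connected complements, and each $g_j$ is continuous and zero-free on $K_j$ and holomorphic in its interior.

### Previous results

Let $\mathcal S$ be the Selberg class, and let $a_j(n)$ be the coefficients of $L_j\in\mathcal S$. Steuding [St, §12.5] asked whether Selberg's orthonormality conjecture implies joint universality. The best general result I know of is that of Lee, Nakamura and Pańkowski [LNP]. They assume
$$\sum_{p\le x}a_k(p)\overline{a_l(p)}=\sum_{j=1}^{2m+1}\frac{c_j^{(k,l)}x}{(\log x)^j}+O\Big(\frac{x}{(\log x)^{2m+2}}\Big),\tag{1}$$
with $c_1^{(k,k)}>0$ and $c_1^{(k,l)}=0$ for $k\neq l$. They obtain joint universality on $\max_j\sigma_{\rm m}(L_j)<\sigma<1$, where $\sigma_{\rm m}\ge1/2$ is the mean-square abscissa.

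Related results are as follows.

- Pairs of functions were treated by Mishou [Mi] and by Mishou and Nagoshi [MN].
- For $m=1$, Nagoshi and Steuding [NS] need only $\sum_{p\le x}|a(p)|^2\sim\kappa\pi(x)$ with $\kappa>0$. Nagoshi [Nag] treated a single Maass form for $\mathrm{SL}_2(\mathbb Z)$.
- Lee [Lee] and Nakai [Nak] replace the mean square by power-saving zero-density estimates.
- Andersson [An] uses weaker orthogonality, and a fourth moment in place of the Ramanujan conjecture. His theorem concerns a different, rescaled notion of universality in $\sigma>1$.

### The setting

Let $\mathcal E$ be the class of functions $L$ with the following two properties.

**(E1)** For $\sigma>1$ we have $L(s)=\exp\sum_{n\ge2} b(n)n^{-s}$. Here $b$ is supported on prime powers, and $\sum|b(n)|^2n^{-2\sigma}<\infty$ for every $\sigma>1/2$. We write $a(p)=b(p)$.

**(E2)** $L$ is meromorphic in $\sigma>1/2$ with finitely many poles. In each half-plane $\sigma\ge\alpha>1/2$ it grows at most polynomially as $|t|\to\infty$.

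For $0\le\theta<1/2$, let $\mathcal E_\theta$ consist of those $L\in\mathcal E$ that also satisfy:

**(E3)** For some $q>2$ and all $\varepsilon>0$, $\ \sum_{p\le x}|a(p)|^q\ll_\varepsilon x^{1+(q-2)\theta+\varepsilon}$.

By (E1), the bound in (E3) holds for $q=2$. So (E3) follows from $a(p)\ll p^{\theta+\varepsilon}$, and by Hölder's inequality $q$ may always be decreased.

We have $\mathcal S\subset\mathcal E_0$. Indeed, for fixed $k$ the coefficient $b(p^k)$ is a polynomial in $a(p),\dots,a(p^k)$, so it is $O_{k,\varepsilon}(p^\varepsilon)$. For large $k$ use the axiom $b(p^k)\ll p^{k\vartheta}$ with $\vartheta<1/2$. This gives (E1) and (E3), and (E2) is the convexity bound.

Let $N_L(\alpha,T)$ count the zeros $\beta+i\gamma$ of $L$ with $\beta>\alpha$ and $0<\gamma\le T$. Put
$$\sigma_0(L)=\inf\{\alpha>1/2:\ N_L(\alpha,T)=o(T\log T)\}.$$
By Littlewood's lemma [Ti, §9.15], a bounded mean square on a line gives $N_L(\alpha,T)\ll T$ to its right. Hence $\sigma_0(L)\le\sigma_{\rm m}(L)$. If $100\%$ of the zeros of $L\in\mathcal S$ are on the critical line, then $\sigma_0(L)=1/2$.

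For $L_1,\dots,L_m\in\mathcal E_\theta$ put
$$\mathbf a(p)=(a_j(p))_j,\qquad A(p)=\big(\overline{a_j(p)}\,a_k(p)\big)_{j,k},\qquad D=\{s:\max_j\sigma_0(L_j)<\sigma<1-\theta\}.$$
The dot product is bilinear, so $z^*A(p)z=|\mathbf a(p)\cdot z|^2$. Inequalities between Hermitian matrices are inequalities of quadratic forms, and matrix norms are operator norms.

### New results

**Theorem 1.** *Let $L_1,\dots,L_m\in\mathcal E_\theta$. Suppose that*
$$\frac1{\pi(x)}\sum_{p\le x}A(p)\longrightarrow G,\qquad G\text{ positive definite}.\tag{2}$$
*Then $L_1,\dots,L_m$ are jointly universal on $D$.*

*More generally, it suffices that $\sum_{p\le x}|\mathbf a(p)|^2\ll\pi(x)$ and that there is $c>0$ such that, for every $\lambda>1$,*
$$\sum_{x<p\le\lambda x}A(p)\ge c\,(\pi(\lambda x)-\pi(x))\,I\qquad(x\ge x_0(\lambda)).\tag{3}$$

The case $\theta=0$ contains the theorems of [LNP] and [NS]. It needs no lower-order terms and no rate of convergence, and $G$ need not be diagonal.

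For distinct primitive functions, Selberg's conjecture reads $\sum_{p\le x}A(p)/p=I\log\log x+O(1)$. The next two theorems determine how precise this relation has to be.

**Theorem 2.** *Let $L_1,\dots,L_m\in\mathcal E_\theta$. Suppose that*
$$\sum_{p\le x}\frac{A(p)}p=G\log\log x+C_0+\frac{C_1+E(x)}{\log x},\tag{4}$$
*where $G,C_0,C_1$ are constant Hermitian matrices, $G$ is positive definite, and*
$$B:=\limsup_{x\to\infty}\|G^{-1/2}E(x)G^{-1/2}\|<\infty .$$
*If $h>0$ and $Bh<1$, then $L_1,\dots,L_m$ are jointly universal on $D\cap\{t_0\le t\le t_0+h\}$ for every real $t_0$.*

*For every $h>0$ there is a pair in $\mathcal S$ with $Bh=1$ for which this conclusion fails.*

**Theorem 3.** *Let $\psi(x)\ge1$ tend to infinity, however slowly. There are $L_j(s)=\prod_p(1-a_j(p)p^{-s})^{-1}\in\mathcal E_0$, $j=1,2$, with $|a_j(p)|=1$, such that:*

1. *both are holomorphic and zero-free in $\sigma>1/2$;*
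2. *$\sum_{p\le x}A(p)/p=I\log\log x+C_0+O(\psi(x)/\log x)$;*
3. *$\sum_p\overline{a_1(p)}a_2(p)p^{-1-it}$ converges for every real $t$;*
4. *$L_1,L_2$ are not jointly universal on any disc in $\sigma>1/2$.*

Thus an error $o(1/\log x)$ gives joint universality on all of $D$. An error $O(1/\log x)$ gives it up to a sharp height. No larger error gives it even locally in $\mathcal E_0$.

The next theorem shows that $\sigma_0(L)$ is the exact boundary for approximation by short Euler products. Put $P_y(s)=\sum_{n\le y}b(n)n^{-s}$.

**Theorem 4.** *For $L\in\mathcal E$ and $1/2\le\alpha<1$, the following are equivalent. In (b) and (c), the compact set $K\subset\{\sigma>\alpha\}$ and $\varepsilon>0$ are arbitrary.*

(a) $\sigma_0(L)\le\alpha$.

(b) $\mathbb P_T\big(\max_K|L(s+i\tau)|>T^\varepsilon\big)\to0$.

(c) $\lim_{y\to\infty}\limsup_{T\to\infty}\mathbb P_T\big(\max_K|L(s+i\tau)e^{-P_y(s+i\tau)}-1|>\varepsilon\big)=0$.

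According to [LNP, §1], Selberg's original $O(1)$ is expected to be too weak to prove universality even for one function. For bounded $a(p)$ it does suffice on small discs.

**Theorem 5.** *Let $L\in\mathcal E$ satisfy $|a(p)|\le d$ and $\sum_{p\le x}|a(p)|^2/p=\kappa\log\log x+R(x)$ with $\kappa>0$.*

(i) *If $R(x)$ has a finite limit, then $L$ is universal on $\sigma_0(L)<\sigma<1$.*

(ii) *If $R(x)=o(\log\log x)$, then $L$ is universal on every disc $|s-s_0|\le r$ in that strip with $r\le c\,(1-\operatorname{Re}s_0)$. Here $c>0$ depends only on $\kappa/d^2$.*

The following application is unconditional.

**Corollary 6.** *Let $\pi_1,\dots,\pi_m$ be unitary cuspidal automorphic representations of $\mathrm{GL}_{n_j}(\mathbb A_{\mathbb Q})$. Assume $\pi_j\not\cong\pi_k\otimes|\det|^{it}$ for $j\ne k$ and all real $t$.*

(i) *If all $n_j\le2$, the $L(s,\pi_j)$ are jointly universal on $1/2<\sigma<1$. This includes Maass forms of any level and character.*

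(ii) *If Hecke–Maass cusp forms for $\mathrm{SL}_3(\mathbb Z)$ are also allowed, self-dual or not, they are jointly universal on $5/8<\sigma<9/14$.*

Two limitations should be noted. No functional equation is claimed for the functions in Theorem 3, so that theorem does not rule out an argument that exploits the functional equation in $\mathcal S$. Also, the numerical bounds for $\sigma_0$ used in Corollary 6 come from known moment estimates.

The main new tool is Proposition 9. The proof in [LNP] works on intervals of length about $u^{-2m}$ in the variable $u=\log p$, which is why it needs (1). We instead use the whole half-line and construct test functions that nearly satisfy Bernstein's inequality.

## 2. Proof of Theorem 4

Given $K$, choose $\alpha<\alpha'<\min_K\sigma$. Let $V$ be the closed disc of radius $r\ge3$ centred at $s_0=\alpha'+r$, with $r$ so large that $K$ lies in its interior. Let $V_1$ be the concentric closed disc of radius $1$. Then $\sigma\ge2$ on $V_1$, and $\sigma>1$ on $|s-s_0|\le2$.

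We discard a bounded set of $\tau$. Then $L(s+i\tau)$ is holomorphic on $V$ and bounded there by $T^{A_0}$, for a constant $A_0$.

**(a)⇒(b).** This is a local version of Backlund's argument [Ti, §13.5]. Let $n(\tau)$ count the zeros of $L(s+i\tau)$ inside $V$. Then
$$\mathbb E_T\,n(\tau)\le 2rN_L(\alpha',T+r)/T=o(\log T).$$
Let $\mathcal B_\tau$ be the finite Blaschke product for $V$ with these zeros. The function
$$U_\tau(s)=\frac{\log|L(s+i\tau)/\mathcal B_\tau(s)|}{\log T}$$
is harmonic inside $V$, and it is at most $A_0$ by the maximum principle.

There are no zeros in $|s-s_0|\le2$, so each Blaschke factor has modulus between $1/(2r)$ and $1$ on $V_1$. Also $\log|L(s+i\tau)|=O(1)$ there. Hence
$$\max_{V_1}|U_\tau|\ll(1+n(\tau))/\log T,$$
which tends to $0$ in probability.

A sequence of harmonic functions inside $V$ that is uniformly bounded above and tends to $0$ on $V_1$ tends to $0$ uniformly on $K$. This follows from Harnack's inequality, normal families and the identity theorem. So $\max_K|U_\tau|\to0$ in probability. Since $|\mathcal B_\tau|\le1$, (b) follows.

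**(b)⇒(c).** Fix $1/2<\sigma_1<\alpha'$. The mean value theorem for Dirichlet polynomials and the sub-mean-value inequality give
$$\mathbb E_T\max_V|P_T(s+i\tau)-P_y(s+i\tau)|^2\ll\sum_{n>y}|b(n)|^2n^{-2\sigma_1}\qquad(1\le y\le T).\tag{5}$$
Put $f_\tau(s)=L(s+i\tau)e^{-P_T(s+i\tau)}-1$. On $V_1$ we have $f_\tau\ll T^{-1/2}$, because $\sum|b(n)|n^{-3/2}<\infty$.

Fix $\eta>0$. By (b) for $V$ and by (5) with $y=1$, we have $\max_V|f_\tau|\le2T^{2\eta}$ with probability $1-o(1)$. For such $\tau$, the three circles theorem gives
$$\max_K|f_\tau|\ll T^{-\lambda/2+2\eta},$$
where $\lambda>0$ depends only on $K$ and $V$. Taking $\eta=\lambda/8$ shows that $\max_K|f_\tau|\to0$ in probability. Now (c) follows from (5) and Chebyshev's inequality.

**(c)⇒(a).** Take $K=[\alpha',1]+i[0,1]$ with $\alpha<\alpha'<1$, and take $\varepsilon=1/2$. By (c), the set $K+i\tau$ contains a zero with probability $o(1)$. By Jensen's formula it always contains $O(\log T)$ zeros. Integrating over $\tau$ gives $N_L(\alpha',T)=o(T\log T)$. ∎

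## 3. A criterion for joint universality

For a compactly supported $\mathbb C^m$-valued Borel measure $\mu$ on $\mathbb C$, put
$$\Delta(z)=\int e^{-sz}\,d\mu(s).$$
The separation argument in the next proof is classical; see [Ba] and [St, Ch. 5].

**Proposition 7.** *Let $L_1,\dots,L_m\in\mathcal E$, and let $X\subset\{\max_j\sigma_0(L_j)<\sigma<1\}$ be compact and convex. Suppose that*
$$\sum_p|\mathbf a(p)\cdot\Delta(\log p)|=\infty\tag{6}$$
*for every $\mu$ on $X$ with $\Delta\not\equiv0$. Then $L_1,\dots,L_m$ are jointly universal on $X$.*

*Proof.* Each target $g_j$ has a continuous logarithm on $K_j$, holomorphic in the interior. By Mergelyan's theorem we may therefore take $K_j=X$ and $g_j=e^{f_j}$, where $f=(f_j)$ is a vector of polynomials.

Let $\|\cdot\|_X$ be the supremum norm and let $\mathbf b=(b_j)$. For $\omega=(\omega_p)$ in the infinite torus, with Haar measure $\mathbf m$, put
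$$\mathbf P_Y(s,\omega)=\sum_{p^k\le Y}\mathbf b(p^k)\omega_p^kp^{-ks}.$$
We claim that for each $\varepsilon>0$ there is $\delta>0$ such that
$$\mathbf m\big(\|\mathbf P_Y(\cdot,\omega)-f\|_X<\varepsilon\big)\ge\delta\quad\text{for all large }Y.\tag{7}$$

This claim suffices. By the Kronecker–Weyl theorem, $\omega=(p^{-i\tau})$ lies in the open set in (7) for a set of $\tau$ of lower density at least $\delta$. Fix $Y$ so large that the exceptional set in Theorem 4(c) has upper density below $\delta/(2m)$ for each $L_j$. Then, on a set of lower density at least $\delta/2$,
$$|L_j(s+i\tau)e^{-f_j(s)}-1|\le(1+\varepsilon)e^\varepsilon-1\qquad(s\in X,\ 1\le j\le m).$$

To prove (7), choose a bounded open set $U$ with $X\subset U\subset\{\sigma>\sigma_1\}$, where $\sigma_1>1/2$. For holomorphic $g$ we have $\|g\|_X^2\le C\iint_U|g|^2$. Put $\beta_p=\sum_k|\mathbf b(p^k)|p^{-k\sigma_1}$. By (E1) and Cauchy–Schwarz, $\sum\beta_p^2<\infty$. Choose $y$ with
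$$C\,\mathrm{area}(U)\sum_{p>y}\beta_p^2\le\varepsilon^2/32,$$
and put
$$\tilde f(s)=f(s)-\sum_{p\le y}\sum_{k\ge1}\mathbf b(p^k)p^{-ks}.$$

Consider the convex set of finite sums $\sum_{p>y}c_p\mathbf a(p)p^{-s}$ with $|c_p|\le1/2$. Its closure in $C(X)^m$ contains $\tilde f$. Otherwise the Hahn–Banach and Riesz theorems give a measure $\mu$ on $X$ with
$$\tfrac12\sum_{p>y}|\mathbf a(p)\cdot\Delta(\log p)|<\operatorname{Re}\int\tilde f\cdot d\mu .$$
By (6) this forces $\Delta\equiv0$. Then $\mu$ annihilates polynomials, and hence $\tilde f$ by Runge's theorem, which is a contradiction. So we may fix $c_p$, for $y<p\le y'$, with $|c_p|\le1/2$ and
$$\Big\|\sum_{y<p\le y'}c_p\mathbf a(p)p^{-s}-\tilde f\Big\|_X<\varepsilon/4 .$$

Define a product probability measure $\nu$ on the torus as follows.

- For $p\le y$, $\omega_p$ is uniform on a short arc about $1$.
- For $y<p\le y'$, $\omega_p$ has density $1+2\operatorname{Re}(\overline{c_p}\omega_p)$. Thus $\mathbb E\omega_p=c_p$ and $\mathbb E\omega_p^k=0$ for $k\ge2$.
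- For $p>y'$, $\omega_p$ is uniform.

If the arc is short enough, then for all large $Y$ the part of $\mathbf P_Y$ with $p\le y$ is within $\varepsilon/4$ of $f-\tilde f$.

For $Y\ge y'$, the part with $p>y$ has mean $\sum c_p\mathbf a(p)p^{-s}$. By independence, its variance at each $s\in U$ is at most $\sum_{p>y}\beta_p^2$. So with $\nu$-probability at least $1/2$ it is within $\varepsilon/4$ of its mean throughout $X$.

Hence the event in (7) has $\nu$-measure at least $1/2$. Since $d\nu/d\mathbf m$ is bounded and independent of $Y$, (7) follows. ∎

## 4. Test functions from a failure of the criterion

In this section $X=[\sigma_1,\sigma_2]+i[t_0,t_0+h]$ with $1/2<\sigma_1<\sigma_2$ and $h>0$, and $\mu$ is a measure on $X$ with $\Delta\not\equiv0$. Translating $\mu$ vertically multiplies $\Delta(u)$, for real $u$, by a scalar of modulus one. So we assume $t_0=-h/2$.

The Cauchy transform
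$$f(w)=\int\frac{d\mu(s)}{s-w}$$
is holomorphic off $X$ and vanishes at infinity. We have
$$f(w)=\int_0^\infty\Delta(u)e^{wu}\,du\quad(\operatorname{Re}w<\sigma_1),\qquad\Delta(z)=-\frac1{2\pi i}\oint f(w)e^{-wz}\,dw,\tag{8}$$
where the contour surrounds $X$. The next lemma is a form of Pólya's classical description of the growth of $\Delta$ by the singularities of $f$.

**Lemma 8.** *There is $\rho\in[\sigma_1,\sigma_2]$ such that $f$ extends holomorphically to the complement of $X'=[\rho,\sigma_2]+i[-h/2,h/2]$, and*
$$|\Delta(u+z)|\ll_\varepsilon e^{-(\rho-\varepsilon)u+C|z|}\qquad(u\ge0,\ z\in\mathbb C,\ 0<\varepsilon<1),\tag{9}$$
$$e^{ru}\Delta(u)\notin L^2(0,\infty)\qquad\text{for every }r>\rho.\tag{10}$$
*Here $C$ depends only on $X$.*

*Proof.* Let $\rho\ge\sigma_1$ be the supremum of those $\sigma$ for which $f$ continues holomorphically from $\operatorname{Re}w<\sigma_1$ to $\operatorname{Re}w<\sigma$. The set $\{\operatorname{Re}w<\rho\}\setminus X$ is connected, so the continuation agrees with $f$ on it.

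If $\rho>\sigma_2$, then $f$ extends to an entire function vanishing at infinity. Then $f=0$, and $\Delta\equiv0$ by (8). So $\rho\le\sigma_2$, and $f$ extends to the complement of $X'$.

Shrinking the contour in (8) to within $\varepsilon$ of $X'$ gives (9). If (10) failed, the Laplace integral in (8) would continue $f$ to $\operatorname{Re}w<r$. ∎

Fix any Hermitian norm on $\mathbb C^m$, and let $\|\cdot\|_2$ be the corresponding norm on $L^2(\mathbb R;\mathbb C^m)$. Put
$$Q(F)=\sum_p\frac{\log p}p\,|\mathbf a(p)\cdot F(\log p)|^2.$$

**Proposition 9.** *Let $L_1,\dots,L_m\in\mathcal E_\theta$ and $\sigma_2<1-\theta$. Suppose the series in (6) converges. Then there are $C^1$ functions $F_n$, compactly supported in $(n,\infty)$, with*
$$\|F_n\|_2=1,\qquad\limsup_{n\to\infty}\|F_n'\|_2\le h/2,\qquad Q(F_n)\to0 .$$

*Proof.* Define $H_N(u)=u^N\Delta(u)/N!$ for $u\ge0$, and $H_N(u)=0$ for $u<0$. For $N\ge2$ this function is $C^1$, and $H_N$ and $H_N'$ decay exponentially.

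*Step 1: $H_N$ is large.* We have $\limsup\|H_N\|_2^{1/N}\ge1/\rho$. Otherwise $e^{ru}\Delta(u)=\sum_Nr^NH_N(u)$ would lie in $L^2(0,\infty)$ for some $r>\rho$, contrary to (10). So there is a sequence of $N\to\infty$ along which
$$R^{-N}=o(\|H_N\|_2)\qquad\text{for every fixed }R>\rho.\tag{11}$$
From now on $N$ runs through this sequence.

*Step 2: $Q(H_N)$ is small.* Put $\gamma_p=|\mathbf a(p)\cdot\Delta(\log p)|$, so that $\sum\gamma_p<\infty$. Take one $q>2$ for which (E3) holds for every $L_j$, and put $\xi=(q-2)/(q-1)$. By Hölder's inequality, (9) and (E3),
$$\sum_{x<p\le2x}\gamma_p^2\le\Big(\sum_p\gamma_p\Big)^{\xi}\Big(\sum_{x<p\le2x}\gamma_p^q\Big)^{\frac1{q-1}}\ll x^{\frac{1+(q-2)\theta-q\rho}{q-1}+\varepsilon}=x^{1-2\rho-\xi(1-\theta-\rho)+\varepsilon}.$$
Since $\rho<1-\theta$, there is $r>\rho$ with $\sum_p\gamma_p^2\,p^{2r-1}\log p<\infty$. Now $u^N/N!\le r^{-N}e^{ru}$ for $u\ge0$, so (11) gives
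$$Q(H_N)\ll r^{-2N}=o(\|H_N\|_2^2).$$

*Step 3: a Bernstein inequality.* By (8),
$$\widehat H_N(t):=\int H_N(u)e^{itu}\,du=\frac{f^{(N)}(it)}{N!}.$$
Fix $h_1>h/2$. For $|t|\ge h_1$, the distance from $it$ to $X'$ is
$$d(t)=\sqrt{\rho^2+(|t|-h/2)^2}\ge\rho+2\delta$$
for some $\delta=\delta(h_1)>0$. The function $f$ is bounded at distance at least $\delta$ from $X'$. So Cauchy's estimate gives $|\widehat H_N(t)|\ll(d(t)-\delta)^{-N}$, uniformly in $N$ and $|t|\ge h_1$. Hence
$$\int_{|t|\ge h_1}t^2|\widehat H_N(t)|^2dt\ll(\rho+\delta)^{-2N+4}\int_{|t|\ge h_1}\frac{t^2\,dt}{(d(t)-\delta)^4}=o(\|H_N\|_2^2).$$
By Plancherel's theorem, $\|H_N'\|_2^2\le(h_1^2+o(1))\|H_N\|_2^2$. Since $h_1>h/2$ was arbitrary,
$$\limsup_N\|H_N'\|_2/\|H_N\|_2\le h/2.$$

*Step 4: cutting off.* Fix $n$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,n+1]$ and to $1$ on $[n+2,\infty)$. The function $(1-\chi)H_N$ and its derivative have norm $O_n(N(n+2)^N/N!)$, which is $o(\|H_N\|_2)$ by (11). Also $Q(\chi H_N)\le Q(H_N)$.

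So for large $N$, the function $F=\chi H_N$ satisfies
$$\|F'\|_2<(h/2+1/n)\|F\|_2,\qquad Q(F)<\|F\|_2^2/n.$$
These strict inequalities survive a smooth cutoff far enough to the right. Normalising gives $F_n$. ∎

## 5. Proofs of Theorems 1 and 2

Finitely many compact subsets of $D$ lie in a closed rectangle $X\subset D$. Let $h$ be its height; in Theorem 2 we may take the given $h$. By Propositions 7 and 9, it suffices to show that the functions $F_n$ cannot exist.

**Proof of Theorem 1.** By the prime number theorem, (2) implies the more general hypotheses, so we assume those. We use the Euclidean norm.

Fix $0<\ell\le1$ and let $J=(u,u+\ell]$ with $u$ large in terms of $\ell$. By (3), the upper bound and the prime number theorem,
$$\sum_{\log p\in J}\frac{\log p}pA(p)\ge\frac{c\ell}2I,\qquad\sum_{\log p\in J}\frac{\log p}p|\mathbf a(p)|^2\le C,$$
where $C$ does not depend on $\ell$. For $v$ and $\log p$ in $J$, Cauchy–Schwarz gives
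$$|\mathbf a(p)\cdot F(v)|^2\le2|\mathbf a(p)\cdot F(\log p)|^2+2|\mathbf a(p)|^2\,\ell\int_J|F'|^2 .$$
Multiply by $(\log p)/p$, sum over $\log p\in J$, and average over $v\in J$. Then sum over consecutive intervals $J$. For large $n$ we obtain
$$\frac c2\|F_n\|_2^2\le2Q(F_n)+2C\ell\,\|F_n'\|_2^2 .$$
Letting $n\to\infty$ gives $c\le C\ell h^2$. This is false for small $\ell$. ∎

**Proof of Theorem 2.** We use the norm $|G^{1/2}z|$ on $\mathbb C^m$. Put $M(u)=\sum_{\log p\le u}A(p)/p$. For $F=F_n$, (4) and integration by parts give
$$Q(F)=\int u\,F^*\,dM(u)\,F=\int F^*\Big(G-\frac{C_1+E(e^u)}u\Big)F\,du-2\operatorname{Re}\int F^*E(e^u)F'\,du .$$
Since $F_n$ is supported in $(n,\infty)$ and has norm $1$,
$$Q(F_n)\ge1-o(1)-2(B+o(1))\|F_n'\|_2\ge1-Bh-o(1).$$
When $Bh<1$, this contradicts $Q(F_n)\to0$.

For sharpness we use Nakamura's example, recalled in [LNP, §1]. Let $\chi$ be a primitive non-principal Dirichlet character. Put $L_1(s)=L(s,\chi)$ and $L_2(s)=L(s+ih,\chi)$. Both lie in $\mathcal S$, and $D$ is the strip $1/2<\sigma<1$. By the prime number theorem,
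$$\sum_{p\le x}\frac{\overline{a_1(p)}a_2(p)}p=\text{const}-\frac{x^{-ih}}{ih\log x}+O\Big(\frac1{\log^2x}\Big).$$
The diagonal sums are $\log\log x+\text{const}+O(\log^{-2}x)$. So (4) holds with $G=I$, $C_1=0$ and $B=1/h$.

However, $L_1(s_0+ih+i\tau)=L_2(s_0+i\tau)$ for all $\tau$. Joint universality therefore fails for $K_1=\{s_0+ih\}$ and $K_2=\{s_0\}$, where $s_0=3/4+it_0$. ∎

## 6. Proof of Theorem 3

**A slowly turning phase.** For $v\ge1$ put
$$W(v)=\inf_{v'\ge1}\psi(e^{v'})\max\big(1,\sqrt{v/v'}\big).$$
Then $1\le W(v)\le\psi(e^v)$. The function $W$ is non-decreasing and tends to infinity, and $W(v)/\sqrt v$ is non-increasing.

Let $(y_n)$ be the sequence in which each $2^k$, $k\ge1$, occurs exactly
$$1+\big\lfloor2^k\big(1/W(2^{k-1})-1/W(2^k)\big)\big\rfloor$$
times. Telescoping gives $\sum1/y_n<\infty$, and $\sum_{y_n\ge v}1/y_n\ge1/W(v)$ for $v\ge1$. Hence
$$\Phi(z)=\prod_n(1+iz/y_n)=\sum_{k\ge0}e_kz^k$$
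is entire of exponential type zero. Thus $(k!\,|e_k|)^{1/k}\to0$, and $e_0=1$.

For real $v$ we have $\Phi(v)/\Phi(-v)=e^{i\varphi(v)}$, where $\varphi(v)=2\sum_n\arctan(v/y_n)$. On $v\ge1$ the derivative $\varphi'(v)=\sum_n2y_n/(y_n^2+v^2)$ decreases to $0$ and is at least $1/W(v)$.

The first derivative test [Ti, Lemma 4.2] and partial integration, applied on dyadic intervals, give
$$\int_u^{u'}e^{i\varphi(v)}\frac{dv}v\ll\sum_{j\ge0}\frac{W(2^{j+1}u)}{2^ju}\ll\frac{W(u)}u\qquad(1\le u<u').$$
If the phase is $\varphi(v)-tv$ with fixed $t\ne0$, the same test gives $O_t(1/u)$ for large $u$. Since $\varphi'$ is bounded, the prime number theorem with its classical error term gives
$$\sum_{u<\log p\le u'}\frac{e^{i\varphi(\log p)}}{p^{1+it}}=\int_u^{u'}e^{i(\varphi(v)-tv)}\frac{dv}v+O_t(u^{-2}).$$
Therefore assertions 2 and 3 hold whenever $|a_1(p)|=1$ and $a_2(p)=a_1(p)e^{i\varphi(\log p)}$.

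**The Euler products.** Choose the $a_1(p)$ independently and uniformly on the unit circle, and extend $a_1,a_2$ completely multiplicatively. Each sequence $(a_j(n))_n$ is orthonormal. By the Rademacher–Menshov theorem, almost surely the series $\sum_na_j(n)n^{-s}$ and $\sum_pa_j(p)p^{-s}$ converge throughout $\sigma>1/2$. Fix such a choice.

Convergence of the first series gives (E2). Convergence of the second gives a holomorphic logarithm
$$\log L_j(s)=\sum_pa_j(p)p^{-s}+R_j(s)\qquad(\sigma>1/2),\tag{12}$$
where $R_j$ is bounded on each half-plane $\sigma\ge\alpha>1/2$. So $L_j\in\mathcal E_0$, and assertion 1 holds.

**The obstruction.** Let $V\subset\{\sigma>1/2\}$ be a closed disc with centre $s_0$. By Cauchy's estimates,
$$\Lambda(f_1,f_2)=\sum_{k\ge0}e_k\big((-1)^kf_1^{(k)}(s_0)-f_2^{(k)}(s_0)\big)$$
is continuous for the supremum norm on pairs of holomorphic functions on $V$. For $f_j(s)=a_j(p)p^{-s-i\tau}$ its value is
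$$p^{-s_0-i\tau}\big(\Phi(\log p)a_1(p)-\Phi(-\log p)a_2(p)\big)=0.$$
By (12), $\Lambda\big(\log L_1(\cdot+i\tau),\log L_2(\cdot+i\tau)\big)$ is therefore bounded independently of $\tau$.

Suppose the shifts approximated the constant pair $(e^M,1)$ arbitrarily well on $V$, where $M>0$. Their logarithms would then be arbitrarily close to pairs $(M+2\pi ik_1,2\pi ik_2)$ with $k_j\in\mathbb Z$. So $\operatorname{Re}\Lambda$ would be arbitrarily close to $M$. This is impossible for large $M$, which proves assertion 4. ∎

## 7. Proof of Theorem 5

We use the following fact. For $0<\eta<1$ there is $C_\eta\ge1$ with this property. Let $g$ be entire and $u_0$ real, with $|g(u_0)|=1$ and $|g(z)|\le e^M$ for $|z-u_0|\le6\ell$, where $M\ge1$. Then
$$Z=\{v\in[u_0-\ell,u_0+\ell]:|g(v)|<e^{-C_\eta M}\}$$
has measure $|Z|\le\eta\ell$ and is a union of $O(M)$ intervals.

The bound on the measure is Cartan's minimum modulus theorem [Lev, Ch. I, Theorem 11]. The number of intervals is bounded by applying Jensen's formula to $g(z)\overline{g(\bar z)}-e^{-2C_\eta M}$.

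Now suppose that $J\subset[u,2u]$ is an interval, that $Z$ is a union of $O(u)$ intervals, and that $|\Delta(v)|\ge e^{-v}$ on $J\setminus Z$. For each interval $J'\subset[u,2u]$, the prime number theorem gives $\sum_{\log p\in J'}1/p\le|J'|/u+O(u^{-2})$. Hence, as $u\to\infty$,
$$d\sum_{\log p\in J}|a(p)\Delta(\log p)|\ge\sum_{\log p\in J}\frac{|a(p)|^2}p-\frac{d^2|Z|}u-o(1).\tag{13}$$
By Proposition 7, it suffices to show that for each $\Delta\not\equiv0$ the right side exceeds a positive constant for arbitrarily large $u$. Note that $\kappa\le d^2$.

**(i)** Let $X$ be a rectangle in the strip, and take $\rho<1$ and $C$ from Lemma 8. Put $\eta=\kappa/(4d^2)$. Choose $0<\delta<1$ with
$$\rho+\delta+C_\eta(3+6C)\delta\le1.$$
By (10), there are arbitrarily large $u$ with $|\Delta(u)|\ge e^{-(\rho+\delta)u}$. Apply the fact above with $g=\Delta/\Delta(u)$, $u_0=u$ and $\ell=\delta u$. By (9) we may take $M=(3+6C)\delta u$.

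Put $J=(u,u+\delta u]$. Then $|\Delta(v)|\ge e^{-u}\ge e^{-v}$ on $J\setminus Z$. Since $R(x)$ converges, the right side of (13) is at least
$$\kappa\log(1+\delta)-\kappa\delta/4-o(1)\ge\kappa\delta/4-o(1).$$

**(ii)** Put $\eta=\kappa/(12d^2)$ and $c=1/(20C_\eta)$, and let $X$ be the given disc. Since $\log2>1/2$ and $R(x)=o(\log\log x)$, there are arbitrarily large $u$ for which $J=(u,2u]$ satisfies $\sum_{\log p\in J}|a(p)|^2/p\ge\kappa/2$.

Fix a real $u_0$ with $\Delta(u_0)\ne0$, and put $g(z)=\Delta(z)e^{s_0(z-u_0)}/\Delta(u_0)$. Then $g(z)\ll e^{r|z|}$, so for large $u$ we may take $\ell=3u$ and $M=19ru$. On $J\setminus Z$ we get
$$|\Delta(v)|\gg e^{-v\operatorname{Re}s_0-19C_\eta ru}.$$
Since $20C_\eta r\le1-\operatorname{Re}s_0$, this gives $|\Delta(v)|\ge e^{-v}$ for large $u$. The right side of (13) is then at least $\kappa/4-o(1)$. ∎

## 8. Proof of Corollary 6

We verify the hypotheses of Theorem 1. Let $\pi$ be one of the representations, with Satake parameters $\alpha_i(p)$. Then $b(p^k)=k^{-1}\sum_i\alpha_i(p)^k$. We use the following known facts; see [IK, §§5.11–5.12], [JS] and [Sh].

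- $L(s,\pi)$ has a functional equation and satisfies (E2). Moreover $|\alpha_i(p)|<p^{1/2}$ for all $p$, and $\sum_{n\le x}|a(n)|^2\ll x^{1+\varepsilon}$.
- The Rankin–Selberg product $L(s,\tilde\pi_j\times\pi_k)$, with the ramified primes omitted, converges absolutely for $\sigma>1$. Under our hypothesis it is holomorphic and non-zero on $\sigma=1$, except for a simple pole at $s=1$ when $j=k$.
- For $n\le3$ and unramified $p$, we have $M_p:=\max_i|\alpha_i(p)|\le p^{5/14}$ (Kim and Sarnak [KS]).

**Conditions (E1) and (E3).** At unramified primes, the coefficients of $\log L(s,\tilde\pi\times\pi)$ are $k|b(p^k)|^2$. Together with $|\alpha_i(p)|<p^{1/2}$ at the ramified primes, this gives (E1).

For $n=3$, (E3) holds with $\theta=5/14$. For $n=1$, and for dihedral $\pi$ on $\mathrm{GL}(2)$, the $a(p)$ are bounded. For the remaining $\pi$ on $\mathrm{GL}(2)$, the adjoint lift is cuspidal [GJ], and $|a(p)|^2=1+a_{\mathrm{Ad}\,\pi}(p)$ at unramified $p$. So for $n\le2$, (E3) holds with $q=4$ and $\theta=0$.

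**Condition (2).** For $z\in\mathbb C^m$ consider the following series over the primes at which every $\pi_j$ is unramified:
$$\sum_{p}\sum_{k\ge1}\frac{k^2|\mathbf b(p^k)\cdot z|^2\log p}{p^{ks}}=-\sum_{j,l}\overline{z_j}z_l\,\frac{L'}L(s,\tilde\pi_j\times\pi_l).$$
Its coefficients are non-negative. By the Wiener–Ikehara theorem, their sum over $p^k\le x$ is $(|z|^2+o(1))x$.

The unramified Satake parameters are stable under $\alpha\mapsto1/\bar\alpha$. For $n\le3$, at most one of them therefore lies outside the closed unit disc, and so $M_p\le|a(p)|+2$. By (E1),
$$\sum_p\sum_{k\ge2}\frac{M_p^{2k}\log p}{p^k}\ll\sum_p\frac{(|a(p)|+2)^2\log p}{p^{9/7}}<\infty .$$
Thus the terms with $k\ge2$ contribute $o(x)$. Partial summation and polarisation give (2) with $G=I$.

**The strip.** We use Carlson's argument [Ti, §7.9]. Suppose that $\int_{-T}^T|L(\frac12+it)|^2dt\ll T^{\lambda+\varepsilon}$ with $\lambda\ge1$. For $1/2<\sigma<1$, $T\le t\le2T$ and $Y=T^\lambda$, Mellin inversion gives
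$$L(s)=\sum_n\frac{a(n)e^{-n/Y}}{n^s}-\frac1{2\pi i}\int_{\operatorname{Re}w=\frac12-\sigma}L(s+w)\Gamma(w)Y^w\,dw+O(1).$$
Hence
$$\int_T^{2T}|L(\sigma+it)|^2dt\ll T+Y^{2-2\sigma+\varepsilon}+Y^{1-2\sigma}T^{\lambda+\varepsilon}.$$
This is $O(T)$ when $\sigma>1-1/(2\lambda)$. Therefore $\sigma_0(L)\le1-1/(2\lambda)$.

For $n\le2$, the approximate functional equation and the mean value theorem give $\lambda=1$, so $\sigma_0=1/2$. For Hecke–Maass cusp forms for $\mathrm{SL}_3(\mathbb Z)$, Dasgupta, Leung and Young [DLY, Theorem 1.1] prove the moment bound with $\lambda=4/3$, so $\sigma_0\le5/8$.

Theorem 1 now gives (i) with $\theta=0$, and (ii) with $\theta=5/14$. ∎

## References

[An] J. Andersson, *Joint universality on the half plane of absolute convergence*, arXiv:2008.05947.

[Ba] B. Bagchi, *The statistical behaviour and universality properties of the Riemann zeta-function and other allied Dirichlet series*, Ph.D. thesis, Indian Statistical Institute, 1981.

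[DLY] A. Dasgupta, W. H. Leung and M. P. Young, *The second moment of the $GL_3$ standard $L$-function on the critical line*, arXiv:2407.06962.

[GJ] S. Gelbart and H. Jacquet, *A relation between automorphic representations of GL(2) and GL(3)*, Ann. Sci. École Norm. Sup. 11 (1978).

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.

[JS] H. Jacquet and J. Shalika, *On Euler products and the classification of automorphic representations I, II*, Amer. J. Math. 103 (1981).

[KS] H. Kim and P. Sarnak, Appendix 2 to H. Kim, *Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$*, J. Amer. Math. Soc. 16 (2003).

[Lee] Y. Lee, *The universality theorem for Hecke $L$-functions*, Math. Z. 271 (2012).

[Lev] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., 1980.

[LNP] Y. Lee, T. Nakamura and Ł. Pańkowski, *Selberg's orthonormality conjecture and joint universality of $L$-functions*, Math. Z. 286 (2017), 1–18; arXiv:1503.03620.

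[Mi] H. Mishou, *Joint universality theorems for pairs of automorphic zeta functions*, Math. Z. 277 (2014).

[MN] H. Mishou and H. Nagoshi, *The joint universality for pairs of zeta functions in the Selberg class*, Acta Math. Hungar. 151 (2017).

[Nag] H. Nagoshi, *The universality of $L$-functions attached to Maass forms*, Adv. Stud. Pure Math. 49 (2007).

[Nak] K. Nakai, *Universality for the iterated integrals of logarithms of $L$-functions in the Selberg class*, arXiv:2302.09709.

[NS] H. Nagoshi and J. Steuding, *Universality for $L$-functions in the Selberg class*, Lith. Math. J. 50 (2010).

[Sh] F. Shahidi, *On certain $L$-functions*, Amer. J. Math. 103 (1981).

[St] J. Steuding, *Value-Distribution of $L$-Functions*, Lecture Notes in Math. 1877, Springer, 2007.

[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
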